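\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Hermite spectral projection]{The $L^p$--$L^q$ norm of the Hermite spectral projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi_\lambda$ be the projection onto the $\lambda$-eigenspace of $-\Delta+|x|^2$ in $\R^d$, $d\ge2$. We determine the order of $\|\Pi_\lambda\|_{p\to q}$ for all $1\le p\le2\le q\le\infty$, including the exact power of $\log\lambda$, which appears on certain line segments of exponents. In particular, we find the precise range of $p,q$ for which $\Pi_\lambda$ is uniformly bounded. We also prove the sharp estimates on annuli near $\sqrt\lambda\,\mathbb S^{d-1}$ conjectured by Jeong, Lee, and Ryu, away from two segments on which the strong type estimate fails in general.
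\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of the Hermite operator $H=-\Delta+|x|^2$ on $\R^d$, $d\ge 2$, are the numbers $\lambda\in2\mathbb N_0+d$. We write $\Pi_\lambda$ for the orthogonal projection onto the corresponding eigenspace. This paper is about the size, as $\lambda\to\infty$, of
\[
\|\chi_E\Pi_\lambda\chi_E\|_{p\to q},\qquad (1/p,1/q)\in\square:=[1/2,1]\times[0,1/2],
\]
where $E$ is $\R^d$, a ball, or an annulus. Such bounds enter the study of Bochner--Riesz means of Hermite expansions \cite{K,Th} and of unique continuation for the heat operator \cite{EV}. We put $\delta=\delta(p,q)=1/p-1/q$.

\subsection*{Global estimate}
The case $p=2$, which is equivalent to the cases $q=2$ and $q=p'$, is understood. Karadzhov \cite{K} proved $\|\Pi_\lambda\|_{2\to 2d/(d-2)}\lesssim1$, and Koch and Tataru \cite{KT} found the order of $\|\Pi_\lambda\|_{2\to q}$ for $q\ne2(d+3)/(d+1)$. The remaining exponent was treated by Jeong, Lee, and Ryu, first for $d\ge5$ \cite{JLR0} and then for $d\ge3$ \cite{JLR1}. The case $d=2$ was settled in 2026 by Xie and Zhang \cite{XZ} and, independently, in a preprint of Jeong, Lee, and Ryu described in \cite{XZ}.

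For general $p,q$, the results of \cite{JLR0,JLR2} give sharp bounds on part of $\square$, and the complete characterization was left open. We give it here. By duality it suffices to consider $1/p+1/q\le1$.

\begin{defn}
For $P=(a,b)\in\square$ let $P'=(1-b,1-a)$, and let $[P_1,\dots,P_k]$ denote the convex hull of $P_1,\dots,P_k$. As in \cite{JLR0}, let
$\fC=\big(\frac{d^2+4d-1}{2d(d+1)},\frac{d-1}{2d}\big)$ and $\fD=\big(1,\frac{d-1}{2d}\big)$. For $d\ge3$ set
\begin{gather*}
\fP_1=\Big(\frac{d+1}{2d},\frac{d-3}{2d}\Big),\qquad
\fP_2=\Big(\frac{d+2}{2(d+1)},\frac{d^2-2d-1}{2d(d+1)}\Big),\\
\fP_3=\Big(\frac{d+2}{2(d+1)},\frac{d^2+d+2}{2(d+1)(d+3)}\Big),\qquad
\cS=[\fD',\fP_1]\cup[\fP_2,\fP_3].
\end{gather*}
For $d=2$ set $\fP_2=(\frac23,0)$, $\fP_3=(\frac23,\frac4{15})$, and $\cS=[\fP_2,\fP_3]$. For $1/p+1/q\le1$ define
\[
\sigma(p,q)=\max\Big\{\frac{d\delta-2}6,\ \frac{d\delta-2}2,\ \frac d6-\frac{d+2}{6p}-\frac d{6q},\ \frac{d-1}2-\frac d2\Big(\frac1p+\frac1q\Big),\ -\frac\delta2\Big\}.
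\]
\end{defn}

\begin{thm}\label{main}
Let $d\ge2$, $(1/p,1/q)\in\square$, and $1/p+1/q\le1$. Then
\[
\|\Pi_\lambda\|_{p\to q}\sim
\begin{cases}
\lambda^{\sigma(p,q)}, & (1/p,1/q)\notin\cS,\\
\lambda^{\sigma(p,q)}(\log\lambda)^{1/p'}, & (1/p,1/q)\in\cS.
\end{cases}
\]
On $\cS$ we also have $\|\Pi_\lambda\|_{L^{p,1}\to L^{q,\infty}}\lesssim\lambda^{\sigma(p,q)}$.
\end{thm}

The endpoint estimates of \cite{JLR0,JLR1,XZ} are the case $p=2$, $q=2(d+3)/(d+1)$. We do not use them, so we obtain another proof of them, valid for all $d\geq 2$.

\subsubsection*{Uniform bound}
For $d\ge3$, it was shown in \cite{JLR0,JLR2} that \eqref{range} below is necessary for the uniform boundedness of $\Pi_\lambda$. Sufficiency was proved on a smaller pentagon, which meets the line $\delta=2/d$ in the interval $\frac d{2(d-1)}<\frac1p<\frac{d^2+2d-4}{2d(d-1)}$. Theorem \ref{main} closes the gap.

\begin{cor}\label{unif}
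Let $d\ge3$ and $(1/p,1/q)\in\square$. Then $\sup_\lambda\|\Pi_\lambda\|_{p\to q}<\infty$ if and only if $(1/p,1/q)\ne\fP_1,\fP_1'$ and
\begin{equation}\label{range}
\frac1p-\frac1q\le\frac2d,\qquad \frac{d-1}d\le\frac1p+\frac1q\le\frac{d+1}d.
\end{equation}
At $\fP_1$ and $\fP_1'$ the norm is comparable to $(\log\lambda)^{(d-1)/(2d)}$.
\end{cor}

On the line $\delta=2/d$ this is the range $\frac{d+1}{2d}<\frac1p<\frac{d+3}{2d}$ of the uniform Sobolev inequality of Kenig, Ruiz, and Sogge \cite{KRS}.

\subsection*{Local estimate}
In \cite{JLR0} the local bounds were characterized for sets $\sqrt\lambda E$ such that $\mathcal D(x,y)=1+\inp xy^2-|x|^2-|y|^2$ stays away from zero on $E\times E$. This covers $E=B(0,a)$ for $a<1/\sqrt2$. For larger balls, and for annuli near $\sqrt\lambda\,\mathbb S^{d-1}$, the sharp bounds were obtained outside two triangles of exponents. For annuli they were conjectured to hold in those triangles as well; see \cite{JLR0} and \cite[Conjecture 1.3]{JLR2}.

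\begin{thm}\label{local}
Let $d\ge2$, $0<\epsilon<1$, $\lambda^{-2/3}\le\mu\le1$, and
$X=\{x:\epsilon\mu\le1-|x|^2/\lambda\le\mu\}$. If $(1/p,1/q)\in\square\setminus([\fC,\fD]\cup[\fC',\fD'])$, then
\[
\|\chi_X\Pi_\lambda\chi_X\|_{p\to q}\lesssim(\lambda\mu)^{\frac d2\delta-1}
(\lambda\mu^{3/2})^{\max\{0,\ \frac{d+1}2-\frac dp,\ \frac dq-\frac{d-1}2,\ 1-\frac{d+1}2\delta\}},
\]
with a constant independent of $\lambda$ and $\mu$. On the two excluded segments the same bound holds from $L^{p,1}$ to $L^{q,\infty}$.
\end{thm}

The right side is the conjectured bound $\lambda^{\beta(p,q)}\mu^{\gamma(p,q)}$ of \cite{JLR0,JLR2}, whose exponents are shown there to be optimal. The case $\mu=1$ covers every ball $B(0,a\sqrt\lambda)$, $a<1$. On the excluded segments the strong type bound fails already for $a=1/2$ \cite[Theorem 1.2]{JLR2}.

\subsection*{Our approach}
From \cite{JLR0,JLR1} we take the representation of $\Pi_\lambda$ as a time average of the propagator, and the plan of decomposing the time integral near the point where two critical points of the phase merge. We also take the insight that unequal distances to $\sqrt\lambda\,\mathbb S^{d-1}$ should be exploited. The difficulty is to prove $L^2$--$L^q$ bounds for the pieces, since the cutoff depends on $x$ and $y$.

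We cut off in the variable $(\lambda\cos t-\inp xy)/\sin t$. Multiplying the Mehler kernel by such a cutoff amounts to composing the propagator with an average of modulated dilations. A Kato-type smoothing estimate then gives the $L^2$ bound. The $L^2$--$L^q$ bounds follow from bounds for radial averages of eigenfunctions, for which we use spherical harmonics and Sogge's theorem \cite{So}. (Polar coordinates are used in a different way in \cite{XZ}.)

\subsubsection*{Organization}
Section \ref{s2} collects preliminary estimates. In Section \ref{s3} we decompose $\Pi_\lambda$ and state the key estimates, Proposition \ref{key}. We deduce Theorem \ref{main} from them in Section \ref{s4} and prove them in Section \ref{s5}. Theorem \ref{local} is proved in Section \ref{s6}.

\subsubsection*{Notations}
Implicit constants may depend on $d,p,q,\epsilon$. We may and do assume that $\lambda$ is large. The letter $n$ denotes an arbitrarily large exponent, $\lambda'$ runs over the eigenvalues of $H$, and $r,s,\rho$ are dyadic numbers. The kernel of $T$ is $T(x,y)$. We set
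\[
q_0=\frac{2(d+1)}{d-1},\quad q_1=\frac{2d}{d-2},\quad q_2=\frac{2(d-1)}{d-3}\ \ (d\ge3),\quad q_3=\frac{2(d+3)}{d+1}.
\]
We fix a dyadic $r_\circ\sim\lambda^{-1/3}$ and write $B=\{|x|\le2\sqrt\lambda\}$ and
\[
\kappa=\lambda r^2,\qquad E_r=\{x\in B:\lambda-|x|^2\le\kappa\},\qquad\Omega_r=E_r\setminus E_{r/2}.
\]
A \emph{layer of depth $\kappa$} is a measurable set on which $\lambda-|x|^2\sim\kappa$.

\section{The projection operator and preliminary estimates}\label{s2}

\subsection{Eigenfunction bounds}
We use the following parts of \cite[Theorem 3]{KT}. If $r_\circ\lesssim r\le1$ and $X$ is a layer of depth $\kappa$, then
\begin{equation}\label{kt}
\|\chi_X\Pi_\lambda\|_{2\to2}\lesssim r^{1/2},\qquad
\|\chi_X\Pi_\lambda\|_{2\to q_0}\lesssim\kappa^{-\frac1{2(d+1)}}.
\end{equation}
The same holds for $X=\{\lambda-|x|^2\le\lambda r_\circ^2\}$ and $r=r_\circ$. Moreover,
\begin{equation}\label{diag}
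\Pi_\lambda(x,x)\lesssim\big(\lambda^{1/3}+(\lambda-|x|^2)_+\big)^{\frac{d-2}2}.
\end{equation}
We also use Karadzhov's bound \cite{K} (for $d=2$ it follows from \eqref{diag}):
\begin{equation}\label{kar}
\|\Pi_\lambda\|_{2\to q_1}\lesssim1.
\end{equation}
Since $\Pi_\lambda(x,x)\le e^\lambda e^{-H}(x,x)\lesssim e^{\lambda-|x|^2\tanh1}$,
\begin{equation}\label{decay}
\Pi_\lambda(x,x)\lesssim e^{-|x|^2/4},\qquad|x|^2\ge2\lambda.
\end{equation}

Let $\|f\|_2=1$ and $a,b>0$. Use the first bound in \eqref{kt} for $r\le b$ and the second for $r>b$. This gives
$|\{|\Pi_\lambda f|>a\}|\lesssim a^{-2}b+a^{-q_0}(\lambda b^2)^{-1/(d-1)}$.
With $b=(a^4\lambda)^{-1/(d+1)}$ we get
\begin{equation}\label{weak}
\|\Pi_\lambda\|_{L^2\to L^{q_3,\infty}}\lesssim\lambda^{-\frac1{2(d+3)}}.
\end{equation}

\subsection{Representation of the projection operator}
Let $U_t=e^{it(\lambda-H)/2}$ and $\Pi[b]=\frac1{2\pi}\int_{-\pi}^\pi b(t)U_t\,dt$, so that $\Pi_\lambda=\Pi[1]$. By Mehler's formula (see \cite{JLR0}), for $0<\pm t<\pi$,
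\[
U_t(x,y)=c_\pm|\sin t|^{-\frac d2}e^{i\phi},\qquad
\phi=\frac{\lambda t}2+\frac{|x|^2+|y|^2}2\cot t-\inp xy\csc t.
\]
Fix an even $\eta\in C_c^\infty(-2,2)$ with $\eta=1$ on $[-1,1]$. Put $\eta_s(t)=\eta(s^{-1}\sin t)$ and $\psi_s=\eta_s-\eta_{s/2}$. Note that $\eta_s=1$ for $s\ge1$.

\begin{lem}\label{window}
Let $r_\circ\le r\le1$ and $\kappa^{-1}\lesssim s\le1$. Then
\begin{gather}
\|\chi_{E_r}\Pi[\eta_s]\|_{2\to q}\lesssim s^{\frac12}\kappa^{\frac d2\delta(2,q)-\frac12},\qquad q_1\le q\le\infty,\label{w1}\\
\|\Pi[\eta_s]\|_{2\to2}\lesssim s,\qquad
\|\Pi[\eta_s]\|_{L^2\to L^{q_3,\infty}}\lesssim s^{\frac12}\lambda^{-\frac1{2(d+3)}},\label{w2}\\
\|\chi_{E_r}\Pi[\eta_s]\chi_{E_r}\|_{1\to\infty}\lesssim\kappa^{\frac{d-2}2}.\label{w3}
\end{gather}
If $X$ is a layer of depth $\kappa$, then
\begin{equation}\label{w4}
\|\chi_X(1+s|H-\lambda|)^{-1}\|_{2\to q_0}\lesssim s^{-\frac12}\kappa^{-\frac1{2(d+1)}},
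\end{equation}
and hence \eqref{w1} holds for $q=q_0$ with $X$ in place of $E_r$.
\end{lem}

\begin{proof}
We have $\Pi[\eta_s]=\sum a_{\lambda'}\Pi_{\lambda'}$ with $|a_{\lambda'}|\lesssim s(1+s|\lambda'-\lambda|)^{-n}$. For $x\in E_r$, \eqref{diag} gives
\[
\Pi_{\lambda'}(x,x)\lesssim(\kappa+|\lambda'-\lambda|)^{\frac{d-2}2}\lesssim\kappa^{\frac{d-2}2}(1+s|\lambda'-\lambda|)^{\frac{d-2}2}.
\]
This yields \eqref{w3}. Next, by orthogonality and the Cauchy--Schwarz inequality,
\[
\Big\|\sum a_{\lambda'}\Pi_{\lambda'}\Big\|_{L^2\to Y}^2\lesssim\sum|a_{\lambda'}|^2\|\Pi_{\lambda'}\|_{L^2\to Y}^2
\]
for any normable space $Y$. We get \eqref{w1} from the preceding pointwise bound and \eqref{kar}. We get \eqref{w2} from \eqref{weak}, since $s\lambda\gtrsim1$.

For \eqref{w4}, the eigenvalues with $|\lambda'-\lambda|\le c\kappa$, $c$ small, are handled in the same way by \eqref{kt}. Let $\Lambda\ge c\kappa$. The projection to $|\lambda'-\lambda|\sim\Lambda$ has norm $O(\Lambda^{d/4})$ from $L^2$ to $L^\infty(X)$, and hence norm $O(\Lambda^{d/(2(d+1))})$ from $L^2$ to $L^{q_0}(X)$. The sum of $(s\Lambda)^{-1}\Lambda^{d/(2(d+1))}$ over dyadic $\Lambda\ge c\kappa$ is $O(s^{-1}\kappa^{-1/2}\kappa^{-1/(2(d+1))})$. This suffices since $s\kappa\gtrsim1$.
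\end{proof}

We set
\begin{gather*}
N=\lambda\cos t-\inp xy,\qquad m=\lambda-\tfrac12(|x|^2+|y|^2),\\
G=\tfrac14\big(|x-y|^2\cot^2\tfrac t2+|x+y|^2\tan^2\tfrac t2\big).
\end{gather*}
Differentiating $\phi$ in $t$, we find
\begin{gather}
2\phi'=m-G,\qquad \phi''\sin t+2\phi'\cos t=N,\label{id1}\\
2\phi'\sin^2t+2N\cos t=2m-\lambda\sin^2t.\label{id2}
\end{gather}

\begin{lem}\label{osc}
Fix $x,y$, and let $b$ be supported in $\{|\sin t|\sim s\}$.

$(a)$ Suppose $\|b\|_\infty+\|b'\|_1\lesssim1$ and $|N|+|2m-\lambda\sin^2t|\gtrsim\Lambda$ on $\supp b$. Then $|\Pi[b](x,y)|\lesssim s^{-(d-1)/2}\Lambda^{-1/2}$.

$(b)$ Suppose $|b^{(j)}|\lesssim s^{-j}$ for all $j$, and $G\ge2m$, $G\gtrsim\Lambda$ on $\supp b$. Then $|\Pi[b](x,y)|\lesssim s^{1-d/2}(1+s\Lambda)^{-n}$.
\end{lem}

\begin{proof}
$(a)$ By \eqref{id1} and \eqref{id2}, $|\phi'|+s|\phi''|\ge2c\Lambda$ on $\supp b$ for some $c>0$. The functions $\phi',\phi''$ are rational in $\tan(t/2)$, of bounded degree. So $\supp b$ is covered, up to finitely many points, by $O(1)$ intervals in $\{|\sin t|\sim s\}$, on each of which $\phi'$ is monotone and either $|\phi'|\ge c\Lambda$ or $|\phi''|\ge c\Lambda/s$. By van der Corput's lemma \cite[Chapter VIII]{St}, the integral is bounded by a multiple of $s^{-d/2}(\min\{s,\Lambda^{-1}\}+(s/\Lambda)^{1/2})$. This is $O(s^{-(d-1)/2}\Lambda^{-1/2})$.

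$(b)$ We have $|\phi'|\ge G/4$ and $|\phi^{(j+1)}|\lesssim s^{-j}G$ for $j\ge1$. Integrate by parts repeatedly.
\end{proof}

\subsection{Interpolation}
From now on, points of $\square$ are written in the coordinates
\[
(u,v)=(1/q,1/p').
\]
Duality interchanges $u$ and $v$, and $1/p+1/q\le1$ means $u\le v$. We put
\[
O=(0,0),\quad Q_j=(1/q_j,\tfrac12)\ \ (0\le j\le3),\quad Q_4=(\tfrac12,\tfrac12),\quad Q_\infty=(0,\tfrac12).
\]
Let $[T]=[T]_{(u,v)}$ be the best constant in
\[
|\inp{Tf}g|\le[T]\,|F|^{1-v}|F'|^{1-u},\qquad|f|\le\chi_F,\quad|g|\le\chi_{F'}.
\]
It is comparable to $\|T\|_{L^{p,1}\to L^{q,\infty}}$ and is logarithmically convex in $(u,v)$. Since $p\le q$, the Marcinkiewicz theorem \cite[Chapter 5]{BL} turns bounds for $[T]$ at the ends of a segment into the interpolated $L^p$--$L^q$ bounds on the open segment. This requires that the segment is not parallel to an axis, or that it lies on $u=0$.

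The next lemma is Bourgain's summation trick (see \cite[Section 6.2]{CSWW}), with one or two parameters.

\begin{lem}\label{sum}
Let $k\in\{1,2\}$, and let $\ell$ be an affine isomorphism from a line $(k=1)$ or the plane $(k=2)$ onto $\R^k$, with $\ell(P_0)=0$. Suppose that $[T_j]_P\le C(P)2^{j\cdot\ell(P)}$ for $j\in\mathbb Z^k$ and $|\ell(P)|\le2\varepsilon$, where $\log C$ is affine. Then $[\sum T_j]_{P_0}\lesssim_\varepsilon C(P_0)$.
\end{lem}

\begin{proof}
Given $F,F'$, we can write $C(P)|F|^{1-v}|F'|^{1-u}=A\,2^{-j_0\cdot\ell(P)}$ for some $j_0\in\R^k$, where $A$ is the value at $P_0$. For each $j$ choose $\ell(P)\in\{\pm\varepsilon\}^k$ with signs opposite to those of $j-j_0$. Then $|\inp{T_jf}g|\le A\,2^{-\varepsilon|j-j_0|}$, which is summable.
\end{proof}

All the exponents below are expressed through the affine functions
\begin{gather*}
\alpha=\tfrac d2(1-u-v)-1,\qquad\theta=(d+1)v-\tfrac d2,\qquad\nu=dv-\tfrac{d-1}2,\\
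\omega_1=(d-1)v-du-\tfrac12,\qquad\omega_2=\tfrac12\big((d+3)u-(d-1)v-1\big).
\end{gather*}
One checks that $2\alpha+3\nu=\theta+\omega_1$ and that, for $u\le v$,
\begin{equation}\label{sigma}
3\sigma=\alpha+\max\{0,\ 2\alpha,\ \theta,\ \theta+\omega_1,\ \theta+\omega_2\},
\end{equation}
with the entries in the same order as in the definition of $\sigma$. For $d\ge3$, the points $\fP_1,\fP_2,\fP_3$ are given by $\alpha=\nu=0$, by $\theta=\omega_1=0$, and by $\theta=\omega_2=0$, respectively. The last description also holds for $d=2$, and in that case $\fP_2$ is given by $\theta=u=0$.

\section{Localization on annuli}\label{s3}

For $r_\circ<r\le1$ put $R=\lambda^{1/3}r$ and
\[
Z_r=(E_r\times E_r)\setminus(E_{r/2}\times E_{r/2}),\qquad Z_r^0=Z_r\cap(\Omega_r\cup\Omega_{r/2})^2.
\]
Let $K$ be a large dyadic constant and $\zeta_r=\eta_{Kr}-\eta_{r/K}$. We define $L_r,T_r,\cE_r$ through their kernels:
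\[
L_r=\chi_{Z_r^0}\Pi[\eta_{r/K}],\qquad T_r=\chi_{Z_r}\Pi[\zeta_r],\qquad\cE_r=\chi_{Z_r}\Pi_\lambda-L_r-T_r.
\]
Then
\begin{equation}\label{dec}
\chi_B\Pi_\lambda\chi_B=\chi_{E_{r_\circ}}\Pi_\lambda\chi_{E_{r_\circ}}+\sum_{r_\circ<r\le1}(\cE_r+L_r+T_r).
\end{equation}
By \eqref{diag}, \eqref{decay}, and $|\Pi_\lambda(x,y)|^2\le\Pi_\lambda(x,x)\Pi_\lambda(y,y)$, the operator $\Pi_\lambda-\chi_B\Pi_\lambda\chi_B$ has norm $O(\lambda^{-n})$ on all of $\square$.

\begin{lem}\label{err}
On all of $\square$,
$\|\chi_{E_{r_\circ}}\Pi_\lambda\chi_{E_{r_\circ}}\|_{p\to q}\lesssim\lambda^{\alpha/3}$ and
$\|\cE_r\|_{p\to q}\lesssim\lambda^{\alpha/3}R^{-2}$.
\end{lem}

\begin{proof}
By \eqref{kt} and \eqref{diag}, $\|\chi_{E_{r_\circ}}\Pi_\lambda\|_{2\to q}\lesssim\lambda^{(d-2)/12-du/6}$. The first bound follows since $\Pi_\lambda=\Pi_\lambda^2$.

The kernel $\cE_r(x,y)$ is the sum of $\Pi[\psi_s](x,y)$ over the following values of $s$: all $s>Kr$ if $(x,y)\in Z_r$, and also all $s\le r/K$ if $(x,y)\in Z_r\setminus Z_r^0$. In both cases $|x|^2+|y|^2\gtrsim\lambda$ and $m\le\kappa$. With $\ell=\min|x\pm y|$, we therefore have
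\[
G\gtrsim\lambda s^2+\ell^2/s^2\quad\text{on }\supp\psi_s.
\]
In the second case one point is in $\Omega_r$ and the other in $E_{r/4}$, so $\ell\ge\big||x|-|y|\big|\gtrsim\sqrt\lambda r^2$. Thus in both cases $G\gtrsim K^2\kappa$, and $G\ge2m$ if $K$ is large.

Put $a=\lambda^{1/3}s$ and $b=\lambda^{1/6}\ell$. Lemma \ref{osc}$(b)$ gives
\[
|\Pi[\psi_s](x,y)|\lesssim\lambda^{\frac{d-2}6}a^{1-\frac d2}(1+a^3+b^2/a)^{-n}.
\]
Since $a\gtrsim R$ or $b\gtrsim R^2$, the quantity $1+a^3+b^2/a$ dominates each of $a$, $1/a$, $1+b$, and $R$. Hence $|\cE_r(x,y)|\lesssim\lambda^{(d-2)/6}R^{-2}(1+\lambda^{1/6}\ell)^{-d-1}$. Young's inequality completes the proof.
\end{proof}

Choose $s_r\sim1/\kappa$ with $s_r\le r/K$; this is possible since $r\kappa\gtrsim1$. Write $\eta_{r/K}=\eta_{s_r}+\sum_{s_r<s\le r/K}\psi_s$, and accordingly $L_r=\sum_{s_r\le s\le r/K}L_{r,s}$.

\begin{lem}\label{short}
We have
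\begin{alignat}{2}
\|L_{r,s}\|_{p\to q}&\lesssim\kappa^\alpha(s\kappa)^\nu=\lambda^{\alpha/3}R^{\theta+\omega_1}(s/r)^\nu&\quad&\text{on }[O,Q_\infty,Q_1],\label{l1}\\
[L_{r,s}]&\lesssim\lambda^{\alpha/3}R^{\theta+\omega_2}(s/r)^\nu&&\text{on }[O,Q_3,Q_4].\label{l2}
\end{alignat}
\end{lem}

\begin{proof}
It suffices to check the vertices. At $O$ both bounds equal $s^{-(d-1)/2}\kappa^{-1/2}$. For $s=s_r$ this is \eqref{w3}. For $s>s_r$ it follows from Lemma \ref{osc}$(a)$, because $m\ge\kappa/16$ on $Z_r^0$, and so $2m-\lambda\sin^2t\gtrsim\kappa$. The set $Z_r^0$ is a disjoint union of three product sets, so the other vertices follow from \eqref{w1} and \eqref{w2}. At $Q_4$ we also use $s\le(rs)^{1/2}$.
\end{proof}

The operator $T_r$ contains the caustic. The following is the main estimate of the paper.

\begin{prop}\label{key}
There is a decomposition $T_r=\sum_{r_\circ\le\rho\le r}T_{r,\rho}$ such that
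\begin{gather}
\|T_{r,\rho}\|_{1\to\infty}\lesssim r^{-\frac d2}(\lambda\rho)^{-\frac12},\label{k0}\\
\|T_{r,\rho}\|_{2\to2}\lesssim(r\rho)^{\frac12},\label{k4}\\
\|T_{r,\rho}\|_{2\to q_1}\lesssim r^{\frac12},\qquad
\|T_{r,\rho}\|_{L^2\to L^{q_3,\infty}}\lesssim r^{\frac12}\lambda^{-\frac1{2(d+3)}},\label{k13}\\
\|T_{r,\rho}\|_{2\to q_2}\lesssim r^{\frac12}(\sqrt\lambda\rho)^{\frac1{d-1}},\qquad d\ge3.\label{k2}
\end{gather}
\end{prop}

We postpone the proof to Section \ref{s5}. Let $\Delta_1=[O,Q_2,Q_1]$ if $d\ge3$ and $\Delta_1=[O,Q_1]$ if $d=2$. Let $\Delta_2=[O,Q_3,Q_4]$ and $S=\lambda^{1/3}\rho$. At the vertices of these sets, the bounds in Proposition \ref{key} are exactly the following ones. Hence
\begin{equation}\label{tri}
\|T_{r,\rho}\|_{p\to q}\lesssim\lambda^{\alpha/3}R^\theta S^{\omega_1}\ \text{ on }\Delta_1,\qquad
[T_{r,\rho}]\lesssim\lambda^{\alpha/3}R^\theta S^{\omega_2}\ \text{ on }\Delta_2.
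\end{equation}

\section{Global estimate: Proof of Theorem \ref{main}}\label{s4}

\subsection{Estimates at the vertices}

\begin{prop}\label{vert}
At $\fP_2$ and $\fP_3$, and at $\fP_1$ if $d\ge3$,
\[
[\Pi_\lambda]\lesssim\lambda^{\alpha/3},\qquad\|\Pi_\lambda\|_{p\to q}\lesssim\lambda^{\alpha/3}(\log\lambda)^v.
\]
\end{prop}

\begin{proof}
By \eqref{dec} and Lemma \ref{err}, we need only consider $\sum L_r$ and $\sum T_r$. Comparing $u/(2v)$ with the numbers $1/q_j$ locates the three points. If $d\ge3$, then $\fP_1$ is on the open side $OQ_2$ of $\Delta_1$, and $\fP_2$ is interior to $\Delta_1$. If $d=2$, then $\fP_2$ is on the open segment $OQ_1$. For all $d\ge2$, $\fP_3$ is interior to $\Delta_2$.

\emph{The sum of $L_r$.} The sets $\Omega_r\cup\Omega_{r/2}$ have bounded overlap and $p\le q$. So, for either norm, it suffices to bound each $L_r$ uniformly. Near $\fP_2$ and $\fP_3$ we have $\nu>0$, and the sums over $s$ in \eqref{l1} and \eqref{l2} are geometric. At $\fP_2$ we have $\theta+\omega_1\le0$, so $\|L_r\|_{p\to q}\lesssim\lambda^{\alpha/3}$. At $\fP_3$ the same bound follows from \eqref{l2} and the Marcinkiewicz theorem.

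At $\fP_1$, where $\alpha=0$, we argue as in \cite{Bak}. Keep $q$ fixed and replace $v$ by $v\pm\varepsilon$. The bound in \eqref{l1} becomes $(s\sqrt\kappa)^{\pm d\varepsilon}$. Using the decreasing rearrangement $f^*$, write $f=\sum_{j\in\mathbb Z}f_j$, where $|f_j|\le f^*(2^{j-1})$ and $f_j$ vanishes outside a set of measure $2^j$. With $a_j=2^{j/p}f^*(2^{j-1})$ we obtain
\[
\|L_{r,s}f\|_q\lesssim\sum_ja_j2^{-\varepsilon|j-d\log_2(s\sqrt\kappa)|}.
\]
There are $O(\log\lambda)$ values of $s$. So the sum over $s$ is bounded by a multiple of $\|(a_j)\|_{\ell^1}\sim\|f\|_{p,1}$. By H\"older's inequality it is also bounded by a multiple of $(\log\lambda)^v\|(a_j)\|_{\ell^p}\sim(\log\lambda)^v\|f\|_p$.

\emph{The sum of $T_r$.} We claim that at each of the points
\begin{equation}\label{claim}
\Big[\sum_rT_r\Big]\lesssim\lambda^{\alpha/3},\qquad\sup_r\|T_r\|_{p\to q}\lesssim\lambda^{\alpha/3}.
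\end{equation}
Suppose first that the point is interior to $\Delta_j$. Then $(\theta,\omega_j)$ are affine coordinates vanishing there, and the first bound follows from \eqref{tri} and Lemma \ref{sum} with $k=2$. Now fix $r$ and sum in $\rho$ by Lemma \ref{sum} with $k=1$. This gives $[T_r]\lesssim\lambda^{\alpha/3}R^\theta$ at the nearby points of the line $\omega_j=0$. This line is not parallel to an axis, so the Marcinkiewicz theorem gives the second bound.

Two cases remain. At $\fP_1$ we have $\omega_1=1/(2d)>0$, and at $\fP_2$ with $d=2$ we have $\omega_1=-1/6<0$. Near these points of $[O,Q_2]$ and $[O,Q_1]$, summing \eqref{tri} in $\rho$ gives $\|T_r\|_{p\to q}\lesssim\lambda^{\alpha/3}R^{\ell}$, with $\ell=\theta+\omega_1$ and $\ell=\theta$, respectively. In each case $\ell$ vanishes at the point and is not constant on the segment. Lemma \ref{sum} now gives \eqref{claim}.

Finally, $T_r=T_r\chi_{\Omega_r}+\chi_{\Omega_r}T_r\chi_{E_{r/2}}$, and the $O(\log\lambda)$ sets $\Omega_r$ are disjoint. By \eqref{claim}, the sum of the first terms has norm $O(\lambda^{\alpha/3}(\log\lambda)^v)$, and the sum of the second terms has norm $O(\lambda^{\alpha/3}(\log\lambda)^u)$. Since $u\le v$, the proof is complete.
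\end{proof}

\subsection{Upper bounds}
Extend $\sigma$ to $\square$ by symmetry. For $d\ge3$, the five entries in \eqref{sigma} give $\sigma$ on the respective polygons
\begin{gather*}
[\fP_1,\fP_2,\fP_3,\fP_3',\fP_2',\fP_1'],\qquad[O,\fD',\fP_1,\fP_1',\fD],\qquad[\fP_2,Q_1,Q_3,\fP_3],\\
[\fD',Q_\infty,Q_1,\fP_2,\fP_1],\qquad[\fP_3,Q_3,Q_4,Q_3',\fP_3'].
\end{gather*}
These polygons and their reflections cover $\square$. For $d=2$, omit the second and the fourth polygon, and replace $\fP_1,\fP_1'$ by $O$.

We have $[\Pi_\lambda]\lesssim\lambda^\sigma$ at every vertex. At the points $\fP_j$ this is Proposition \ref{vert}. At $O,Q_\infty,Q_1,Q_3$ it follows from \eqref{diag}, \eqref{kar}, and \eqref{weak}, and at $Q_4$ it is trivial. For $\fD'$, note that $\Pi_\lambda=e^{1-H/\lambda}\Pi_\lambda$ and that the kernel of $e^{-H/\lambda}$ is dominated by that of $e^{\Delta/\lambda}$. Therefore
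\begin{equation}\label{bern}
\|\Pi_\lambda f\|_\infty\lesssim\lambda^{d/(2q)}\|\Pi_\lambda f\|_{q,\infty}.
\end{equation}
This transfers both bounds of Proposition \ref{vert} from $\fP_1$ to $\fD'$.

It follows that $[\Pi_\lambda]\lesssim\lambda^\sigma$ on all of $\square$. The Marcinkiewicz theorem gives $\|\Pi_\lambda\|_{p\to q}\lesssim\lambda^\sigma$ at all points with $u\le v$, except possibly at $O$, on $\cS$, and on the side $v=1/2$. At $O$ and $Q_4$ the strong bound is already known. On the side $v=1/2$ it follows from the bound on the diagonal $u=v$, since $\|\Pi_\lambda\|_{2\to q}^2=\|\Pi_\lambda\|_{q'\to q}$ and $2\sigma(2,q)=\sigma(q',q)$. On $\cS$ we apply the Riesz--Thorin theorem to the logarithmic bounds at the ends of each segment. This proves the upper bounds.

\subsection{Lower bounds}
The eigenfunction $h_k(x_1)h_0(x_2)\cdots h_0(x_d)$, where $\lambda=2k+d$ and $h_k$ is the normalized Hermite function, has a fixed fraction of its $L^2$ mass on a set of measure $O(\sqrt\lambda)$. By H\"older's inequality, $\|\Pi_\lambda\|_{2\to\bar q}\gtrsim\lambda^{-\delta(2,\bar q)/2}$ for $\bar q\geq 2$. Take $2/\bar q=u+v$. Duality and interpolation give
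\[
\|\Pi_\lambda\|_{p\to q}\ge\|\Pi_\lambda\|_{\bar q'\to\bar q}\gtrsim\lambda^{-\delta/2}.
\]
This accounts for the last entry in \eqref{sigma}. For the others we use the next proposition.

\begin{prop}\label{low}
With a small constant $c>0$, we have on $\square$
\begin{align}
\|\Pi_\lambda\|_{p\to q}&\gtrsim\lambda^{(\alpha+\theta)/3}\big\|(s^\theta)_{\lambda^{-1/3}\le s\le c}\big\|_{\ell^{p'}},\label{low1}\\
\|\Pi_\lambda\|_{p\to q}&\gtrsim\lambda^{\alpha+\nu}\big\|(s^\nu)_{\lambda^{-1}\le s\le c}\big\|_{\ell^{p'}},\qquad d\ge3.\label{low2}
\end{align}
\end{prop}

The extreme values of $s$ give the first four entries in \eqref{sigma}, since $3(\alpha+\nu)=\alpha+\theta+\omega_1$. When $d=2$, we have $\alpha\le0$ and $\omega_1\le0$, so \eqref{low2} is not needed. Moreover, $\theta=0$ on $[\fP_2,\fP_3]$ and $\nu=0$ on $[\fD',\fP_1]$, which produces the factor $(\log\lambda)^{1/p'}$. Thus Proposition \ref{low} completes the proof of Theorem \ref{main}.

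\begin{proof}[Proof of Proposition \ref{low}]
Suppose that finitely many functions $F_s$ satisfy
\[
\Pi_\lambda F_s=\Pi_\lambda(\cdot,x_0),\qquad\|F_s\|_\infty\lesssim a_s,\qquad\|F_s\|_1\lesssim a_sb_s,
\]
where $b_s$ is a multiple of a fixed positive power of $s$. By the $J$-method description of $L^p=(L^1,L^\infty)_{v,p}$ \cite[Chapters 3 and 5]{BL}, or by the triangle inequality if $p=1$, we have $\|\sum c_sF_s\|_p\lesssim\|(c_sa_sb_s^{1/p})\|_{\ell^p}$. Since $\int\Pi_\lambda(x_0,y)F_s(y)dy=\Pi_\lambda(x_0,x_0)$ for each $s$, duality gives
\begin{equation}\label{test}
\|\Pi_\lambda(\cdot,x_0)\|_{p'}\gtrsim\Pi_\lambda(x_0,x_0)\,\|(a_s^{-1}b_s^{-1/p})\|_{\ell^{p'}}.
\end{equation}

\emph{Proof of \eqref{low1}.} Let $x_0=\sqrt\lambda e_1$ and $\lambda=2k+d$. Recall that $h_{2j}(0)^2\sim(j+1)^{-1/2}$, and that $h_j(z)^2\sim j^{-1/6}$ if $|z-\sqrt{2j+1}|\le cj^{-1/6}$ \cite[Theorem 8.22.9]{Sz}. Summing over $\beta\in\mathbb N_0^{d-1}$ with $|\beta|\le c\lambda^{1/3}$, we get
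\[
\Pi_\lambda(x_0,x_0)\ge\sum_\beta h_{k-|\beta|}(\sqrt\lambda)^2\prod_ih_{\beta_i}(0)^2\gtrsim\lambda^{-\frac16+\frac{d-1}6}.
\]
Let $\tau=\lambda^{-1/3}$ and $g=e^{\tau(\lambda-H)/2}(\cdot,x_0)$, so that $\Pi_\lambda g=\Pi_\lambda(\cdot,x_0)$. By Mehler's formula, $g(y)=Ae^{-|y-z|^2/(2w^2)}$ with $z=x_0/\cosh\tau$, $w^2=\tanh\tau$, and
\[
A=(2\pi\sinh\tau)^{-d/2}e^{\lambda(\tau-\tanh\tau)/2}\sim\lambda^{d/6}.
\]
The evolution of this Gaussian satisfies
\[
|U_tg(y)|=A(w/w_t)^{d/2}e^{-|y-z\cos t|^2/(2w_t^2)},\qquad w_t^2=w^2\cos^2t+w^{-2}\sin^2t.
\]
For $\lambda^{-1/3}\le s\le c$ put $F_s=s^{-1}\int_s^{2s}U_tg\,dt$. On this time interval the Gaussian has height $\sim s^{-d/2}$ and width $\sim\lambda^{1/6}s$, and its center moves along a line with speed $\sim\sqrt\lambda s$. So we may take
\[
a_s=\lambda^{-1/3}s^{-1-d/2},\qquad b_s=\lambda^{(d+2)/6}s^{d+1}.
\]
Now \eqref{test} gives $\|\Pi_\lambda g\|_{p'}\gtrsim\lambda^{-1/3+(d+2)v/6}\|(s^\theta)\|_{\ell^{p'}}$. Since $\|g\|_{q'}\sim\lambda^{du/6}$, \eqref{low1} follows by duality.

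\emph{Proof of \eqref{low2}.} The trace of $\Pi_\lambda$ is $\sim\lambda^{d-1}$. By \eqref{decay}, there is $x_0\in B$ with $\Pi_\lambda(x_0,x_0)\gtrsim\lambda^{(d-2)/2}$. Since $d\ge3$, \eqref{diag} forces $\lambda-|x_0|^2\gtrsim\lambda$. Fix $\varphi\in C_c^\infty(1,2)$ with integral one. For $\lambda^{-1}\le s\le c$ put
$F_s(y)=s^{-1}\int\varphi(t/s)U_t(y,x_0)dt$.

If $|y-x_0|\le10\sqrt\lambda s$, then $2m-\lambda\sin^2t\gtrsim\lambda$, and Lemma \ref{osc}$(a)$ applies. Otherwise $G\ge|y-x_0|^2/(8s^2)\ge2m$, and Lemma \ref{osc}$(b)$ applies. Altogether,
\[
|F_s(y)|\lesssim\lambda^{-\frac12}s^{-\frac{d+1}2}\big(1+|y-x_0|/(\sqrt\lambda s)\big)^{-d-1}.
\]
With $a_s=\lambda^{-1/2}s^{-(d+1)/2}$ and $b_s=(\sqrt\lambda s)^d$, \eqref{test} gives
$\|\Pi_\lambda(\cdot,x_0)\|_{p'}\gtrsim\lambda^{(dv-1)/2}\|(s^\nu)\|_{\ell^{p'}}$.
By \eqref{bern}, the left side is $\lesssim\lambda^{du/2}\|\Pi_\lambda\|_{p\to q}$. This proves \eqref{low2}.
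\end{proof}

\begin{proof}[Proof of Corollary \ref{unif}]
Assume $1/p+1/q\le1$. The second and fourth entries in the definition of $\sigma$ are nonpositive exactly when \eqref{range} holds, and then so are the other entries. Finally, $\sigma<0$ on $[\fP_2,\fP_3]$, while $[\fD',\fP_1]$ meets the region \eqref{range} only at $\fP_1$, where $\sigma=0$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{s5}

\subsection{Decomposition near the caustic}
For $r_\circ\le\rho<r$ put $\Gamma=\lambda\rho$ and
\[
T_r^\rho(x,y)=\frac1{2\pi}\int_{-\pi}^\pi\zeta_r(t)U_t(x,y)\,\eta\Big(\frac N{\Gamma\sin t}\Big)dt.
\]
We also put $T_r^r=\Pi[\zeta_r]$ and $T_r^{r_\circ/2}=0$. Let $B_0=\{|x|\le\sqrt\lambda/2\}$. The kernel of $T_{r,\rho}$ vanishes off $Z_r$, and we set
\[
T_{r,\rho}=T_r^\rho-T_r^{\rho/2}\quad\text{on }Z_r\setminus(B_0\times B_0).
\]
The set $B_0\times B_0$ meets $Z_r$ only if $r=1$. There we do not decompose: we set $T_{1,1}=T_1^1$, and $T_{1,\rho}=0$ for $\rho<1$.

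We first prove \eqref{k0}. On $B_0\times B_0$ we have $2m-\lambda\sin^2t\ge\lambda/2$, and Lemma \ref{osc}$(a)$ applies. Consider the rest of $Z_r$. If $\rho>r_\circ$, the amplitude of $T_{r,\rho}$ is supported where $|N|\gtrsim\lambda\rho r$. It has bounded variation, since $N/\sin t$ has $O(1)$ intervals of monotonicity. Lemma \ref{osc}$(a)$ gives \eqref{k0} again. If $\rho=r_\circ$, the amplitude is supported where $|N|\lesssim\lambda\rho r$. Since $|\partial_tN|\sim\lambda r$, this set has measure $O(r_\circ)$, and $r_\circ\sim(\lambda r_\circ)^{-1/2}$. So \eqref{k0} is trivial in this case.

By Lemma \ref{window}, $\chi_{E_r}T_r^r$ satisfies \eqref{k4}--\eqref{k2} with $\rho=r$. The set $Z_r\setminus(B_0\times B_0)$ is a disjoint union of $O(1)$ products $X\times Y$ with the following properties:
\begin{equation}\label{XY}
X,Y\subset E_r;\quad X\text{ or }Y\text{ lies in }\Omega_r;\quad X\text{ or }Y\text{ is disjoint from }B_0.
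\end{equation}
So it remains to prove \eqref{k4}--\eqref{k2} for $\chi_XT_r^\rho\chi_Y$, where $\rho<r$ and \eqref{XY} holds.

\subsection{The cutoff as an average of dilations}
For $\sin t\ne0$ and $\tau\in\R$ define
\[
V_t(\tau)f(x)=e^{d\tau/2}e^{i\Theta(\tau,x)\cot t}f(e^\tau x),\qquad\Theta(\tau,x)=\lambda\tau-\tfrac12(e^{2\tau}-1)|x|^2.
\]
Up to the factor $e^{i\lambda\tau\cot t}$, this is the unitary dilation group conjugated by $e^{i|x|^2\cot t/2}$. Hence $V_t(\tau)=e^{i\tau D_t}$ for a self-adjoint operator $D_t$. From the formula for $\phi$, both $V_t(\tau)U_t$ and $U_tV_{-t}(-\tau)$ have the kernel
\begin{equation}\label{VU}
U_t(x,y)\,e^{d\tau/2}\exp\big(i\lambda\tau\cot t-i(e^\tau-1)\inp xy\csc t\big).
\end{equation}
In particular, $D_tU_t=-U_tD_{-t}$.

Let $\varphi\in C_c^\infty(\R)$ and $|\sin t|\sim r$. Write $\varphi(z/\Gamma)=\int\Gamma\check\varphi(\Gamma\xi)e^{i\xi z}d\xi$. Since $\Gamma\gtrsim\lambda^{2/3}$, the part of this integral away from $\xi=0$ is $O(\lambda^{-n})$. In the rest we substitute $\xi=e^\tau-1$. By \eqref{VU},
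\begin{equation}\label{rep}
U_t(x,y)\,\varphi\Big(\frac N{\Gamma\sin t}\Big)=(A_tU_t)(x,y)+O(\lambda^{-n}),\qquad A_t=\int k_t(\tau)V_t(\tau)d\tau,
\end{equation}
where
\[
k_t(\tau)=\eta(4\tau)\,\Gamma\check\varphi\big(\Gamma(e^\tau-1)\big)\,e^{(1-d/2)\tau}e^{i\lambda(e^\tau-1-\tau)\cot t}.
\]
We have $\lambda|\cot t|\lesssim\Gamma^2$, because $\lambda\rho^2r\gtrsim1$. Therefore, for $j=0,1,2$,
\begin{equation}\label{kbd}
|\partial_\tau^jk_t(\tau)|\lesssim\Gamma^jk(\tau),\qquad k(\tau):=\Gamma(1+\Gamma|\tau|)^{-2}\chi_{[-1/2,1/2]}(\tau).
\end{equation}
The error in \eqref{rep} is negligible on $B\times B$ in all the norms we consider, and we drop it.

\subsection{$L^2$ estimate}
Since $\Omega_r$ is a layer of depth $\kappa$, the next lemma contains \eqref{k4}. Its second assertion is needed in Section \ref{s6}.

\begin{lem}\label{L2}
Let $\varphi\in C_c^\infty(\R)$, let $|b|\lesssim1$ be supported in $\{|\sin t|\sim r\}$, and let
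\[
\cT(x,y)=\int_{-\pi}^\pi b(t)U_t(x,y)\varphi\Big(\frac N{\Gamma\sin t}\Big)dt.
\]
Let $X,Y\subset B$. If one of $X,Y$ is a layer of depth $\kappa$, then $\|\chi_X\cT\chi_Y\|_{2\to2}\lesssim(r\rho)^{1/2}$. If both are, then $\|\chi_X\cT\chi_Y\|_{2\to2}\lesssim\rho$.
\end{lem}

\begin{proof}
Let $J_t=(1-iD_t/\Gamma)^{-1}$, which is a normal contraction. By \eqref{kbd}, $A_t$ is a function of $D_t$ bounded by $C(1+|D_t|/\Gamma)^{-2}$. Hence
\[
|\inp{A_tU_tf}g|\lesssim\|J_tU_tf\|_2\|J_tg\|_2=\|J_{-t}f\|_2\|J_tg\|_2.
\]
Integrate in $t$ and use the Cauchy--Schwarz inequality. Both assertions then follow from
\begin{equation}\label{smooth}
\int_{|\sin t|\sim r}\|J_tg\|_2^2\,dt\lesssim\rho\|g\|_2^2,\qquad\supp g\subset\{\lambda-|x|^2\ge c\kappa\}.
\end{equation}
To prove \eqref{smooth}, write $J_t=\Gamma\int_0^\infty e^{-\Gamma\tau}V_t(\tau)d\tau$, that is,
\[
J_tg(x)=\Gamma\int_0^\infty e^{i\Theta(\tau,x)\cot t}e^{(d/2-\Gamma)\tau}g(e^\tau x)\,d\tau.
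\]
For fixed $x$, the integrand is supported in the interval of those $\tau$ for which $\partial_\tau\Theta=\lambda-|e^\tau x|^2\ge c\kappa$. Change variables from $\tau$ to $\Theta$, and apply Plancherel's theorem in the variable $\cot t$. Since $dt\lesssim r^2|d\cot t|$, we obtain
\[
\int_{|\sin t|\sim r}|J_tg(x)|^2dt\lesssim\frac{r^2\Gamma^2}\kappa\int_0^\infty e^{(d-2\Gamma)\tau}|g(e^\tau x)|^2d\tau.
\]
Integration in $x$ gives \eqref{smooth}, because $r^2\Gamma/\kappa=\rho$.
\end{proof}

\subsection{Proof of \eqref{k13}}
Let $f$ be supported in $Y$ with $\|f\|_2=1$, and set
\[
W(x)=\Big(\int_{\supp\zeta_r}|U_tf(x)|^2dt\Big)^{1/2},\qquad\widetilde W(x)=\int k(\tau)W(e^\tau x)d\tau.
\]
By Parseval's identity,
\begin{equation}\label{par}
W^2\le2\pi\sum_{\lambda'}|\Pi_{\lambda'}f|^2.
\end{equation}
For $y\in B$, the cutoff $\eta(N/(\Gamma\sin t))$ vanishes unless $|\cos t|\le2|x|/\sqrt\lambda+2\rho$. Restrict the $t$-integral accordingly. Then \eqref{rep}, \eqref{kbd}, and the Cauchy--Schwarz inequality in $t$ give
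\begin{equation}\label{pt}
|T_r^\rho f(x)|\lesssim\min\big\{r,\ |x|/\sqrt\lambda+\rho\big\}^{1/2}\,\widetilde W(x).
\end{equation}
The map $W\mapsto\widetilde W$ is bounded on $L^q$ and on $L^{q,\infty}$ for $q>1$. By \eqref{par}, \eqref{kar}, and the triangle inequality in $L^{q_1/2}$, we have $\|W\|_{q_1}\lesssim1$. This proves the first bound in \eqref{k13}.

For the second bound, we use \eqref{weak} and the normability of $L^{q_3/2,\infty}$. The terms in \eqref{par} with $\lambda'\ge\lambda/100$ then contribute $O(\lambda^{-1/(2(d+3))})$ to $\|\widetilde W\|_{q_3,\infty}$. The other terms contribute $O(\lambda^{-n})$ on $X$, by \eqref{decay} and the last condition in \eqref{XY}. Indeed, if $Y\cap B_0=\emptyset$, then $\|\Pi_{\lambda'}f\|_2=O(\lambda^{-n})$. If $X\cap B_0=\emptyset$, then $|e^\tau x|^2\ge\lambda/11$ for $x\in X$ and $|\tau|\le1/2$.

\subsection{Proof of \eqref{k2}}
Let $d\ge3$. We need the following mixed norm bound.

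\begin{lem}\label{mixed}
For every eigenfunction $w$ of $H$,
\[
\Big\|\Big(\int_0^\infty|w(z\xi)|^2z^{d-3}dz\Big)^{1/2}\Big\|_{L^{q_2}(\mathbb S^{d-1},d\xi)}\lesssim\|w\|_2,
\]
with a constant independent of the eigenvalue.
\end{lem}

\begin{proof}
Let $\lambda'$ be the eigenvalue, and write $w(z\xi)=\sum_jR_j(z)Y_j(\xi)$. Here $Y_j$ is a spherical harmonic of degree $j$, and
\[
R_j(z)=c_jz^je^{-z^2/2}L_k^a(z^2),\qquad a=j+\tfrac{d-2}2,\qquad\lambda'=d+2j+4k,
\]
is normalized in $L^2(z^{d-1}dz)$. These functions solve
\[
-z^{1-d}(z^{d-1}R_j')'+(z^2-\lambda')R_j=-j(j+d-2)z^{-2}R_j.
\]
Hence they are mutually orthogonal in $L^2(z^{d-3}dz)$. From $L_k^a=\sum_{i\le k}L_i^{a-1}$ we get
\[
\int_0^\infty(L_k^a)^2z^{a-1}e^{-z}dz=\sum_{i\le k}\frac{\Gamma(i+a)}{i!}=\frac{\Gamma(k+a+1)}{a\,k!}=\frac1a\int_0^\infty(L_k^a)^2z^ae^{-z}dz,
\]
where, in this display only, $\Gamma$ is the gamma function. Thus
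\[
\int_0^\infty|w(z\xi)|^2z^{d-3}dz=\sum_j\big(j+\tfrac{d-2}2\big)^{-1}|Y_j(\xi)|^2.
\]
Sogge's theorem \cite{So} states that $\|Y_j\|_q\lesssim(1+j)^{\frac{d-2}2-\frac{d-1}q}\|Y_j\|_2$ for $q\ge q_1$. For $q=q_2$ the exponent is $1/2$. The triangle inequality in $L^{q_2/2}$ finishes the proof.
\end{proof}

By \eqref{par} and Lemma \ref{mixed}, the function $z^{(d-2)/2}W(z\xi)$ has norm $O(1)$ in $L^{q_2}(d\xi;L^2(dz/z))$. On each ray, $W\mapsto\widetilde W$ is a convolution in $\log z$. By Young's inequality it maps $L^2(dz/z)$ to $L^{q_2}(dz/z)$ with norm $O(\Gamma^{1/(d-1)})$, since $\frac12-\frac1{q_2}=\frac1{d-1}$. The weight $z^{(d-2)/2}$ is harmless because $|\tau|\le1/2$. As $\frac{d-2}2=\frac d{q_2}+\frac1{d-1}$, we conclude that
\begin{equation}\label{rad}
\big\|\,|x|^{\frac1{d-1}}\widetilde W\big\|_{q_2}\lesssim(\lambda\rho)^{\frac1{d-1}}.
\end{equation}
If $r\le1/2$, then $|x|\sim\sqrt\lambda$ on $X$, and \eqref{k2} follows from \eqref{pt} and \eqref{rad}.

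Let $r=1$. Where $|x|\ge\sqrt\lambda\rho$, the factor in \eqref{pt} is $O((|x|/\sqrt\lambda)^{1/(d-1)})$, since $d\ge3$. So \eqref{rad} applies again. Where $|x|\le\sqrt\lambda\rho$, that factor is $O(\rho^{1/(d-1)})$, and it suffices to show $\|W\|_{q_2}\lesssim\lambda^{1/(2(d-1))}$.

Since $|\sin t|\sim1$ and $f$ is supported in $B$, the Fourier transform of $e^{-i|x|^2\cot t/2}U_tf$ is supported in a fixed ball of radius $O(\sqrt\lambda)$. Hence $|U_tf|\le\Phi*|U_tf|$, where $\Phi=\lambda^{d/2}|\Phi_0(\sqrt\lambda\,\cdot)|$ for a fixed Schwartz function $\Phi_0$. By Minkowski's inequality, $W\le\Phi*W$. Young's inequality now gives
\[
\|W\|_{q_2}\lesssim\lambda^{\frac d2\delta(q_1,q_2)}\|W\|_{q_1}\lesssim\lambda^{\frac1{2(d-1)}}.
\]
This completes the proof of Proposition \ref{key}. \qed

\section{Estimates over annuli: Proof of Theorem \ref{local}}\label{s6}

When both variables lie in a layer of depth $\kappa$, there is also a gain in $\rho$ at the exponent $q_0$.

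\begin{lem}\label{q0}
If $X$ is a layer of depth $\kappa$, then
\[
\|\chi_XT_{r,\rho}\chi_X\|_{2\to q_0}\lesssim\rho^{\frac12}\kappa^{-\frac1{2(d+1)}}.
\]
\end{lem}

\begin{proof}
It suffices to prove this for $T_r^\rho$, and the case $\rho=r$ is in Lemma \ref{window}. Let $\rho<r$ and $w=T_r^\rho f$, where $f$ is supported in $X$ and $\|f\|_2=1$. Apply $H-\lambda$ in $x$ to the kernel of $T_r^\rho$, use $(H-\lambda)U_t=2i\partial_tU_t$, and integrate by parts in $t$. The terms containing $\inp xy$ cancel, and the amplitude $\zeta_r\eta$ is replaced by
\[
-2i\zeta_r'\,\eta+2i\zeta_r\,\frac{\lambda-|y|^2}{\Gamma\sin^2t}\,\eta'-\zeta_r\,\frac{|y|^2}{\Gamma^2\sin^2t}\,\eta''.
\]
Here $\eta,\eta',\eta''$ are evaluated at $N/(\Gamma\sin t)$. Each coefficient is a function of $t$ times a function of $y$. For $y\in X$ it is $O(1/\rho)$, because $\rho\le r$ and $\lambda\rho r^2\gtrsim1$. So, for any layer $X'$ of depth $\kappa$, the second assertion of Lemma \ref{L2} gives
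\begin{equation}\label{quasi}
\|w\|_{L^2(X')}+\rho\|(H-\lambda)w\|_{L^2(X')}\lesssim\rho.
\end{equation}

Let $\chi$ and $\chi_1$ be smooth functions of $(\lambda-|x|^2)/\kappa$, supported in such a layer $X'$, with $\chi=1$ on $X$ and $\chi_1=1$ on $\supp\chi$. Their gradients are $O(r^{-1}\kappa^{-1/2})$, and hence $O(\kappa^{1/2})$. Also $|\Delta\chi|\lesssim\lambda\kappa^{-2}\lesssim r^{-1}$. Pairing $(H-\lambda)w$ with $\chi_1^2w$ and using \eqref{quasi}, we get
\[
\|\chi_1\nabla w\|_2\lesssim\kappa^{1/2}\|w\|_{L^2(X')}+\kappa^{-1/2}\|(H-\lambda)w\|_{L^2(X')}\lesssim\kappa^{1/2}\rho,
\]
since $\kappa\rho\gtrsim1$. It follows that $\|[\Delta,\chi]w\|_2\lesssim\rho/r\le1$. Therefore $\|(1+\rho|H-\lambda|)\chi w\|_2\lesssim\rho$. Now apply \eqref{w4} with $s=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The exponents in the asserted bound are affine on each of the polygons
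\[
[O,\fD',\fC',\fC,\fD],\qquad[\fD',Q_\infty,Q_0,\fC'],\qquad[\fC',Q_0,Q_4,Q_0',\fC],
\]
and on the reflection of the second one. These cover $\square$. At $O,Q_\infty,Q_0,Q_4$ the strong type bound follows from \eqref{kt}, \eqref{diag}, and $\Pi_\lambda=\Pi_\lambda^2$. By the Riesz--Thorin theorem it holds on the whole side $v=1/2$. By duality and the Marcinkiewicz theorem, it remains to show that
\begin{equation}\label{goal}
[\chi_X\Pi_\lambda\chi_X]\lesssim(\lambda\mu)^\alpha\quad\text{at }\fC'\text{ and at }\fD'.
\end{equation}

We begin with $\fC'$, which is the point of $[O,Q_0]$ where $\nu=0$. In \eqref{dec}, only $O(1)$ values of $r$ contribute on $X\times X$, and they satisfy $\kappa\sim\lambda\mu$. The first term of \eqref{dec} contributes only if $\lambda\mu\sim\lambda^{1/3}$. By Lemma \ref{err}, this term and $\cE_r$ are acceptable, since $\kappa^\alpha=\lambda^{\alpha/3}R^{2\alpha}$ and $\alpha\ge-1$.

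For the other terms we use \eqref{l1} and \eqref{k0} at $O$, and Lemmas \ref{window} and \ref{q0} at $Q_0$. On $[O,Q_0]$ we obtain
\[
\|\chi_XL_{r,s}\chi_X\|_{p\to q}\lesssim\kappa^\alpha(s\kappa)^\nu,\qquad
\|\chi_XT_{r,\rho}\chi_X\|_{p\to q}\lesssim\kappa^\alpha(r\kappa)^\nu(\rho/r)^{2v-\frac12}.
\]
Lemma \ref{sum} handles the sum in $s$. At $\fC'$ we have $2v-\frac12=\frac{d-2}{2d}$. So the sum in $\rho$ is geometric if $d\ge3$, and it is handled by Lemma \ref{sum} if $d=2$. This proves \eqref{goal} at $\fC'$.

Finally, let $w=\Pi_\lambda\chi_Xf$ and $x\in X$. For small $c$, the ball $B(x,c(\lambda\mu)^{-1/2})$ lies in $X'=\{\epsilon\mu/2\le1-|y|^2/\lambda\le2\mu\}$. On this ball $w$ solves $\Delta w=(|y|^2-\lambda)w$, and the potential is $O(\lambda\mu)$. The interior elliptic estimate gives
\[
|w(x)|\lesssim(\lambda\mu)^{\frac d2}\int_{B(x,c(\lambda\mu)^{-1/2})}|w|\lesssim(\lambda\mu)^{\frac d{2q}}\|w\|_{L^{q,\infty}(X')}.
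\]
Hence \eqref{goal} at $\fC'$, applied to $X'$, implies \eqref{goal} at $\fD'$.
\end{proof}

\end{document}
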